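\documentclass[10pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\FMZ}{\mathsf{FMZ}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Span}{\operatorname{Span}}
\numberwithin{equation}{section}

\title{Finite Multiple Zeta Values of a Fixed Weight Modulo Prime Powers}
\author{Claude}
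\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 1$ and $k\geq \max(1,7n-16)$. We prove that, modulo $p^n$, the multiple harmonic sums of weight $k$ span a space containing $p^j$ times every multiple harmonic sum of weight $k+j$, for all $j$. Thus Zhao's spaces of finite multiple zeta values of higher superbity coincide, in these weights, with the homogeneous spaces of the refined Kaneko--Zagier conjecture. In particular, for every $n$ and all large $k$, their dimensions are determined by the usual dimension conjecture modulo $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An index is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers. It has depth $r$ and weight $\wt(\bk)\coloneqq k_1+\cdots+k_r$. For integers $N,n\geq1$, put
$$\zeta_{<N}(\bk)\coloneqq\sum_{0<m_1<\dots<m_r<N}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}
\quad\text{and}\quad
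\cA_n\coloneqq\prod_{p:\text{prime}}\Z/p^n\Z\;\Big/\bigoplus_{p:\text{prime}}\Z/p^n\Z .$$
The $\Q$-algebra $\cA_n$ contains $\bp\coloneqq(p\bmod p^n)_p$ and the finite multiple zeta values $\zeta_{\cA_n}(\bk)\coloneqq(\zeta_{<p}(\bk)\bmod p^n)_p$. These values were introduced by Kaneko and Zagier \cite{KZ} for $n=1$ and by Rosen \cite{Ros15} in general.

Two spaces of weight $k\geq 1$ are attached to them in the literature:
\begin{align*}
\FMZ_{k,n}&\coloneqq\Span_{\Q}\{\zeta_{\cA_n}(\bk)\mid \wt(\bk)=k\},\\
\cZ_{\cA_n,k}&\coloneqq\Span_{\Q}\{\bp^j\zeta_{\cA_n}(\bl)\mid j\geq0,\ \wt(\bl)=k+j\}.
\end{align*}
The first was studied by Zhao \cite{Zha15}, who calls $n$ the superbity. The second, in which $\bp$ has weight $-1$, appears in the refined Kaneko--Zagier conjecture (see \cite{Sek26b}). Clearly $\FMZ_{k,n}\subset\cZ_{\cA_n,k}$, with equality for $n=1$. Define $d_k$ by $\sum_{k\geq0}d_kX^k=(1-X^2-X^3)^{-1}$ and $d_{-1}=d_{-2}=0$.

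\begin{conj}[Zagier, Zhao]\label{conj:dim}
For any $k\geq1$, we have $\dim_{\Q}\cZ_{\cA_1,k}=d_{k-3}$.
\end{conj}

For higher superbity, Zhao proposed a dimension conjecture for $\FMZ_{k,n}$ \cite[Conjecture 9.7]{Zha15}. The larger space is better understood. Call an index $(k_1,\dots,k_r,2,1)$ with $r\geq0$ and $k_i\in\{2,3\}$ a Zhao index. There are $d_{k-3}$ Zhao indices of weight $k$. Seki proved the following, first for $n=1$ in \cite{Sek26a} and then in general.

\begin{thm}[Theorem 1.5 (i) in \cite{Sek26b}]\label{thm:Seki}
For $k,n\geq1$, the space $\cZ_{\cA_n,k}$ is spanned by the elements $\bp^j\zeta_{\cA_n}(\bl)$, where $0\leq j<n$ and $\bl$ is a Zhao index of weight $k+j$.
\end{thm}

He conjectures that these elements form a basis, and he also compares his space with Zhao's. To determine $\FMZ_{k,n}$, one must decide whether the generators with $j\geq1$ can be obtained from sums of weight $k$ alone. We are not aware of an earlier answer for general $n$. Our main result is the following.

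\begin{thm}\label{thm:main}
Let $k,n\geq1$. If $k\geq 7n-16$ or $n\leq3$, then $\FMZ_{k,n}=\cZ_{\cA_n,k}$.
\end{thm}

\begin{cor}\label{cor:dim}
For $k$ and $n$ as in Theorem \ref{thm:main}, we have
$$\sum_{j=0}^{n-1}\dim_{\Q}\cZ_{\cA_1,k+j}\ \leq\ \dim_{\Q}\FMZ_{k,n}\ \leq\ \sum_{j=0}^{n-1}d_{k+j-3}=d_{k+n+1}-d_{k+1}.$$
In particular, Conjecture \ref{conj:dim} implies $\dim_{\Q}\FMZ_{k,n}=d_{k+n+1}-d_{k+1}$.
\end{cor}

Theorem \ref{thm:main} and the two inequalities are unconditional. They reduce the dimension problem, for every superbity and all large weights, to Conjecture \ref{conj:dim}, which remains open.

We deduce Theorem \ref{thm:main} from a statement about individual indices. Let $\wt_2(\bl)$ be the sum of those entries of $\bl$ that are at least $2$, and put
$$V^{j}_{k,n}\coloneqq\Span_{\Q}\{\bp^i\zeta_{\cA_n}(\bl)\mid i\geq j,\ \wt(\bl)=k+i\}.$$
Thus $V^0_{k,n}=\cZ_{\cA_n,k}$ and $V^n_{k,n}=0$.

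\begin{thm}\label{thm:key}
Let $j,k\geq1$, and let $\bl$ be an index of weight $k+j$ with $\wt_2(\bl)\geq\max(2,8j-10)$. Then, for any $n\geq1$, we have
$$\bp^j\zeta_{\cA_n}(\bl)\in\FMZ_{k,n}+V^{j+1}_{k,n}.$$
\end{thm}

The proof of Theorem \ref{thm:key} is elementary. In Section \ref{sec:sums}, we show that certain nested sums of powers of $1/m$ and $1/(N-m)$ are combinations of multiple harmonic sums of the same weight. At $N=p$, this gives elements of $\FMZ_{k,n}$ divisible by $\bp^j$, whose leading terms are described by the $j$-th power of a derivation. Section \ref{sec:kernel} bounds the kernel of this power. The three results above are proved in Section \ref{sec:proof}.

Throughout, $[\omega]F$ denotes the coefficient of a word $\omega$ in a noncommutative series $F$, and products over $m$ are ordered with $m$ increasing from left to right.

\section{Nested sums in $1/m$ and $1/(N-m)$}\label{sec:sums}

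\subsection{Reduction to multiple harmonic sums}

Let $a_i,b_i$ ($i\geq1$) be noncommuting variables of weight $i$. We work in the completion, with respect to weight, of the free $\Q$-algebra that they generate. Put
$$A(u)\coloneqq1+\sum_{i\geq1}a_iu^i,\qquad B(u)\coloneqq1+\sum_{i\geq1}b_iu^i,\qquad
M_N\coloneqq\prod_{m=1}^{N-1}B\Big(\frac1{N-m}\Big)A\Big(\frac1m\Big).$$

\begin{prop}\label{prop:MN}
There are homogeneous elements $F_{\bk}$ of weight $\wt(\bk)$, independent of $N$, such that
$$M_N=1+\sum_{\bk}\zeta_{<N}(\bk)F_{\bk}\qquad(N\geq1),$$
where $\bk$ runs over the nonempty indices.
\end{prop}

Identities of this kind, with $1/(N-m)$ occurring to the first power, were found by Maesaka--Seki--Watanabe \cite{MSW} and by Hirose--Maesaka--Seki--Watanabe \cite{HMSW}. As in \cite{HMSW}, we use a difference equation in $N$. We obtain it by refactorization, a device familiar from the theory of isomonodromic difference equations (see \cite{Bor04}).

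\begin{lem}\label{lem:refactor}
There are homogeneous elements $\alpha_{i,w},\beta_{i,w}$ of weight $w$ $(1\leq i\leq w)$, with $\alpha_{w,w}=a_w$ and $\beta_{w,w}=b_w$, having the following property. For $N\geq1$, let $\rho_N$ be the continuous algebra endomorphism given by
$$\rho_N(a_i)=\sum_{w\geq i}N^{i-w}\alpha_{i,w},\qquad \rho_N(b_i)=\sum_{w\geq i}N^{i-w}\beta_{i,w}.$$
Then, as series whose coefficients are rational functions of $x$,
\begin{equation}\label{eq:refactor}
\rho_N\left(B\Big(\frac1{N-x}\Big)A\Big(\frac1x\Big)\right)=A\Big(\frac1x\Big)B\Big(\frac1{N-x}\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $A_w=\sum_{i=1}^{w}N^{i-w}x^{-i}\alpha_{i,w}$ and $B_w=\sum_{i=1}^{w}N^{i-w}(N-x)^{-i}\beta_{i,w}$. The weight $w$ part of \eqref{eq:refactor} is
$$A_w+B_w=\frac{a_w}{x^w}+\frac{b_w}{(N-x)^w}+\sum_{0<i<w}\left(\frac{a_ib_{w-i}}{x^i(N-x)^{w-i}}-B_iA_{w-i}\right).$$
We solve this by induction on $w$. For $i,l\geq1$, partial fractions express $x^{-i}(N-x)^{-l}$ as a combination of $N^{e-i-l}x^{-e}$ $(1\leq e\leq i)$ and $N^{e-i-l}(N-x)^{-e}$ $(1\leq e\leq l)$, with rational coefficients independent of $N$. Hence the last sum is a combination of $N^{e-w}x^{-e}$ and $N^{e-w}(N-x)^{-e}$ with $1\leq e<w$. Its coefficients have weight $w$ and are independent of $N$. We take them as $\alpha_{e,w}$ and $\beta_{e,w}$.
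\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MN}]
Separating the first and last factors of $M_{N+1}$ and using \eqref{eq:refactor}, we obtain
$$M_{N+1}=B\Big(\frac1N\Big)\left(\prod_{m=1}^{N-1}A\Big(\frac1m\Big)B\Big(\frac1{N-m}\Big)\right)A\Big(\frac1N\Big)
=B\Big(\frac1N\Big)\rho_N(M_N)A\Big(\frac1N\Big).$$
By the form of $\rho_N$, the linear map $F\mapsto B(1/N)\rho_N(F)A(1/N)$ equals $\mathrm{id}+\sum_{i\geq1}N^{-i}O_i$, where $O_i$ is independent of $N$ and raises the weight by $i$. Since $M_1=1$, the assertion holds with $F_{(k_1,\dots,k_r)}=O_{k_r}\cdots O_{k_1}(1)$.
\end{proof}

\subsection{Expansion at $N=p$}

Let $y_i$ $(i\geq1)$ and $c_i$ $(i\geq2)$ be noncommuting variables of weight $i$, and put
$$D(u)\coloneqq1+\sum_{i\geq1}y_iu^i,\qquad c(u)\coloneqq\sum_{i\geq2}c_iu^i,\qquad y_{(l_1,\dots,l_r)}\coloneqq y_{l_1}\cdots y_{l_r}.$$
The $c$-degree of a word is the number of letters $c_i$ in it. Let $\delta$ be the derivation of $\Q\langle y,c\rangle$ defined coefficientwise by
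$$\delta(D(u))=c(u)D(u),\qquad \delta(c(u))=0.$$
It preserves the weight and raises the $c$-degree by one. Thus $\theta\coloneqq\exp(\delta)$ is an algebra automorphism, and $\theta(D(u))=e^{c(u)}D(u)$. For $Z\in\Q\langle y\rangle$, the part of $\theta(Z)$ of $c$-degree $j$ is $\delta^j(Z)/j!$.

\begin{prop}\label{prop:leading}
Let $j,k,n\geq1$, and let $\omega$ be a word of weight $k+j$ and $c$-degree $j$. Then
$$\bp^j\sum_{\wt(\bl)=k+j}\big([\omega]\,\theta(y_{\bl})\big)\,\zeta_{\cA_n}(\bl)\ \in\ \FMZ_{k,n}+V^{j+1}_{k,n}.$$
\end{prop}

\begin{proof}
Define the reduced weight of a word to be its weight minus its $c$-degree. Every letter has positive reduced weight. Let $C(u)=\sum_{i\geq0}C_iu^i$ be the solution of
$$\frac{d}{dx}\,C(1/x)=C(1/x)\,c(1/x),\qquad C_0=1.$$
Explicitly, $-iC_i=\sum_{l=2}^{i+1}C_{i+1-l}\,c_l$, so $C_i$ has reduced weight $i$. The substitution $A(u)\mapsto C(u)D(u)$, $B(u)\mapsto C(-u)^{-1}$ therefore takes weight to reduced weight. It sends $M_p$ to
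$$P_p\coloneqq\prod_{m=1}^{p-1}G(m,p)\,D(1/m),\qquad\text{where}\quad G(x,t)\coloneqq C\Big(\frac1{x-t}\Big)^{-1}C\Big(\frac1x\Big).$$
The word $\omega$ has reduced weight $k$. Hence Proposition \ref{prop:MN} gives
\begin{equation}\label{eq:inFMZ}
([\omega]P_p\bmod p^n)_p\in\FMZ_{k,n}.
\end{equation}

We now expand the same element in powers of $p$. We have $G(x,0)=1$ and $\partial G/\partial t=c(1/(x-t))\,G$. Hence the part of $G$ of $c$-degree $i$ is $t^ic(1/x)^i/i!+O(t^{i+1})$. Let $\eta$ be a nonempty word of weight $l$ and $c$-degree $i$. Its coefficient in $G(x,t)D(1/x)$ is a homogeneous polynomial of degree $l-i$ in $1/x$ and $1/(x-t)$. Consequently,
\begin{equation}\label{eq:local}
[\eta]\big(G(x,t)D(1/x)\big)=\frac{t^i}{x^l}\Big([\eta]\,\theta(y_l)+\sum_{e\geq1}\kappa_{\eta,e}\frac{t^e}{x^e}\Big)\qquad(\kappa_{\eta,e}\in\Q).
\end{equation}
For $t=p$ and $0<x<p$ with $x\in\Z$, this expansion is obtained from the $p$-adically convergent series for $1/(x-p)$. It may therefore be truncated modulo $p^n$ for all large $p$. Now
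$$[\omega]P_p=\sum_{\omega=\eta_1\cdots\eta_r}\ \sum_{0<m_1<\dots<m_r<p}\ \prod_{h=1}^{r}[\eta_h]\big(G(m_h,p)D(1/m_h)\big),$$
where the first sum runs over the factorizations into nonempty words. Insert \eqref{eq:local}. The leading terms give the element in the statement, and all other terms lie in $V^{j+1}_{k,n}$. Comparison with \eqref{eq:inFMZ} proves the proposition.
\end{proof}

\begin{example}
For $\omega=c_2y_1$, we have
$$[\omega]P_p=\sum_{0<m\leq m'<p}\Big(\frac1{m-p}-\frac1m\Big)\frac1{m'}=-2\zeta_{<p}(2)-\zeta_{<p}(1,1).$$
This gives $p\,(\zeta_{<p}(2,1)+\zeta_{<p}(3))\equiv-2\zeta_{<p}(2)-\zeta_{<p}(1,1)\pmod{p^2}$.
\end{example}

\section{The kernel of $\delta^j$}\label{sec:kernel}

The aim of this section is the following purely algebraic statement.

\begin{prop}\label{prop:kernel}
Let $j\geq1$, and let $Z\in\Q\langle y\rangle$ satisfy $\delta^j(Z)=0$. Then $[y_{\bl}]Z=0$ for every index $\bl$ with $\wt_2(\bl)\geq\max(2,8j-10)$.
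\end{prop}

\subsection{Preparation for the proof}

For commuting variables $x_1,\dots,x_h$, put
$$R(x_1,\dots,x_h)\coloneqq\Q[x_1^2,x_1^3,\dots,x_h^2,x_h^3].$$
This ring is spanned by the monomials in which no exponent equals $1$. Let $I\subset R(u,v)$ be the ideal of polynomials vanishing on $u=v$.

\begin{lem}\label{lem:diagonal}
Suppose that $F\in R(x_1,\dots,x_h)$ vanishes on each diagonal $x_{i-1}=x_i$ $(2\leq i\leq h)$. Then $F$ is a linear combination of polynomials
$$\phi(x_1)\prod_{i=2}^{h}(x_i^{e_i}-x_{i-1}^{e_i})\qquad(\phi\in R(x_1),\ e_i\geq2).$$
Moreover, $I$ is generated by $v^2-u^2$ and $v^3-u^3$.
\end{lem}

\begin{proof}
The case $h=1$ is trivial. For $h\geq2$, write $F=\sum_eF_e(x_1,\dots,x_{h-1})x_h^e$. Since $F$ vanishes on $x_h=x_{h-1}$, we have $F=\sum_{e\geq2}F_e\cdot(x_h^e-x_{h-1}^e)$. Each $F_e$ vanishes on the other diagonals, so the first assertion follows by induction. Every $e\geq2$ is a sum of $2$'s and $3$'s, so $v^e\equiv u^e$ modulo $(v^2-u^2,v^3-u^3)$. This proves the second assertion.
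\end{proof}

Put $X(u,v)\coloneqq e^{-c(u)}e^{c(v)}$. For $q\geq1$, let $I^{(q)}\subset I$ be the ideal of $R(u,v)$ generated by the coefficients in $X(u,v)$ of the words of length $q$.

\begin{lem}\label{lem:ideal}
We have $I^{(1)}=I$. For $q\geq2$, the ideal $I^{(q)}$ contains every homogeneous element of $I$ of degree $\sigma\geq2q+2$.
\end{lem}

\begin{proof}
With $t_i=e_1+\cdots+e_i$, we have
\begin{equation}\label{eq:Xcoeff}
[c_{e_1}\cdots c_{e_q}]X(u,v)=\sum_{i=0}^{q}\frac{(-1)^i}{i!\,(q-i)!}\,u^{t_i}v^{t_q-t_i}.
\end{equation}
For $q=1$ this is $v^{e_1}-u^{e_1}$, so $I^{(1)}=I$.

Let $q\geq2$, and take $\alpha,\beta\geq2$ with $\alpha+\beta=\sigma-1$. Then $\lfloor\alpha/2\rfloor+\lfloor\beta/2\rfloor\geq q$. So there are $1\leq i\leq q-1$ and $e_1,\dots,e_q\geq2$ with $e_1+\cdots+e_i=\alpha$ and $e_{i+1}+\cdots+e_q=\beta$. Apply \eqref{eq:Xcoeff} once with $e_{i+1}$ increased by $1$, and once with $e_i$ increased by $1$. The two sequences of partial sums differ only at $t_i$. Subtracting, we find
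$$u^{\alpha}v^{\beta+1}-u^{\alpha+1}v^{\beta}\in I^{(q)}.$$
These differences span the homogeneous elements of $I$ of degree $\sigma$ in which neither $u^\sigma$ nor $v^\sigma$ occurs.

Finally, $q!\,[c_2^q]X(u,v)=(v^2-u^2)^q$. Since $\sigma-2q\geq2$, the products of this polynomial with $u^{\sigma-2q}$ and with $v^{\sigma-2q}$ lie in $I^{(q)}$. Subtracting multiples of them removes $u^\sigma$ and $v^\sigma$ from any given element.
\end{proof}

\subsection{The case without $y_1$}

Define $z_i$ $(i\geq2)$ by
$$E(u)\coloneqq1+\sum_{i\geq2}z_iu^i\coloneqq D(u)(1+y_1u)^{-1}.$$
Explicitly,
\begin{equation}\label{eq:z}
z_i=\sum_{e=2}^{i}y_e(-y_1)^{i-e}.
\end{equation}
The elements $y_1,z_2,z_3,\dots$ freely generate $\Q\langle y\rangle$. Since $\delta(y_1)=0$, we have $\delta(E(u))=c(u)E(u)$ and $\theta(E(u))=e^{c(u)}E(u)$. In this subsection, words and coefficients refer to the letters $z_i$ and $c_i$.

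Let $W_s$ be the weight $s$ part of $\Q\langle z_2,z_3,\dots\rangle$. Put $\mu(0)\coloneqq0$, and $\mu(s)\coloneqq\lceil(s+3)/8\rceil$ for $s\geq2$.

\begin{lem}\label{lem:injective}
For $s\geq2$, the map $\delta^{\mu(s)}$ is injective on $W_s$.
\end{lem}

\begin{proof}
For $r\geq0$, consider the alternating product
$$\Pi_r\coloneqq E(u_1)^{-1}E(v_1)\,E(u_2)^{-1}E(v_2)\cdots E(u_r)^{-1}E(v_r).$$
(Such products correspond to the alternating alphabets of \cite{AFNT}.) Let $R_{r,s}$ be the degree $s$ part of $R(u_1,v_1,\dots,u_r,v_r)$. The weight $s$ part of $\Pi_r$ lies in $W_s\otimes R_{r,s}$. A linear form $\lambda$ on $R_{r,s}$, extended by zero to the other degrees, therefore gives an element $\lambda(\Pi_r)\in W_s$. The coefficient of $v_1^{i_1}\cdots v_h^{i_h}$ in $\Pi_r$ is $z_{i_1}\cdots z_{i_h}$ for $h\leq r$. Hence every element of $W_s$ has this form when $r$ is large.

Let $0\neq Z\in W_s$, and write $Z=\lambda(\Pi_r)$ with $r$ minimal. Since $\Pi_0=1$, we have $r\geq1$.

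\smallskip
\emph{Step 1: a polynomial on which $\lambda$ is nonzero.}
Consider the $2r-1$ diagonals $u_i=v_i$ $(1\leq i\leq r)$ and $v_i=u_{i+1}$ $(1\leq i<r)$. On each of them, two adjacent factors of $\Pi_r$ cancel, leaving $\Pi_{r-1}$ in the other variables. Suppose that $\lambda$ kills every polynomial vanishing on all these diagonals. Then $\lambda$ is a sum of linear forms, each factoring through restriction to one diagonal. This gives $Z=\lambda'(\Pi_{r-1})$ for some $\lambda'$, contrary to minimality.

By Lemma \ref{lem:diagonal}, it follows that $\lambda(f)\neq0$ for some
\begin{equation}\label{eq:f}
f=\prod_{i=1}^{r}f_i(u_i,v_i)\prod_{i=1}^{r-1}(v_i^{e_i}-u_{i+1}^{e_i}),\qquad e_i\in\{2,3\},
\end{equation}
where $f_i\in I$ is homogeneous of degree $s_i\geq2$. Here all monomial factors have been absorbed into the $f_i$. Put
$$q_i\coloneqq\max(1,\lfloor s_i/2\rfloor-1),\qquad q\coloneqq q_1+\cdots+q_r.$$
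By Lemma \ref{lem:ideal}, $f_i\in I^{(q_i)}$. Moreover, $s_i\leq2q_i+3$ and $r\leq q$, so
\begin{equation}\label{eq:bound}
s=\deg f\leq\sum_{i=1}^{r}(2q_i+3)+3(r-1)\leq8q-3.
\end{equation}

\smallskip
\emph{Step 2: $\delta^q(Z)\neq0$.}
With $Y(v,u)\coloneqq E(v)E(u)^{-1}$, we have
$$\theta(\Pi_r)=E(u_1)^{-1}X(u_1,v_1)\,Y(v_1,u_2)\,X(u_2,v_2)\cdots Y(v_{r-1},u_r)\,X(u_r,v_r)\,E(v_r).$$
Let $\omega=\eta_0\gamma_1\eta_1\cdots\gamma_r\eta_r$, where $\gamma_i$ is a word of length $q_i$ in the letters $c_e$, the $\eta_i$ are words in the letters $z_e$, and $\eta_1,\dots,\eta_{r-1}$ are nonempty. Then $\omega$ has exactly $r$ maximal runs of letters $c_e$. Only the $r$ factors $X$ contain these letters, and they contain no others. So each of them must supply one whole run, and
\begin{equation}\label{eq:factor}
[\omega]\theta(\Pi_r)=[\eta_0]E(u_1)^{-1}\cdot\prod_{i=1}^{r}[\gamma_i]X(u_i,v_i)\cdot\prod_{i=1}^{r-1}[\eta_i]Y(v_i,u_{i+1})\cdot[\eta_r]E(v_r).
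\end{equation}

The coefficients of $E(u)^{-1}$ span $R(u)$, and those of $E(v)$ span $R(v)$. Furthermore,
$$[z_e]Y(v,u)=v^e-u^e,\qquad [z_ez_{e'}]Y(v,u)=-u^{e'}(v^e-u^e),$$
and these polynomials span $I$ over $\Q$ by Lemma \ref{lem:diagonal}. Thus the $\Q$-span of the polynomials \eqref{eq:factor} contains all products
$$\phi(u_1)\,\psi(v_r)\prod_{i=1}^{r}[\gamma_i]X(u_i,v_i)\prod_{i=1}^{r-1}g_i(v_i,u_{i+1})\qquad(\phi\in R(u_1),\ \psi\in R(v_r),\ g_i\in I).$$
Every variable is an argument of $\phi$, of $\psi$, or of some $g_i$. Hence the span of these products is an ideal of $R(u_1,v_1,\dots,u_r,v_r)$. Since $f_i\in I^{(q_i)}$, this ideal contains the polynomial \eqref{eq:f}.

It follows that $[\omega]\theta(Z)=\lambda([\omega]\theta(\Pi_r))\neq0$ for some word $\omega$ of $c$-degree $q$. Thus $\delta^q(Z)\neq0$. By \eqref{eq:bound} we have $q\geq\mu(s)$, and so $\delta^{\mu(s)}(Z)\neq0$.
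\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}

Let $\widetilde W_s$ be the weight $s$ part of $\Q\langle z,c\rangle$. Cutting words in $y_1,z_i,c_i$ at the letters $y_1$, we obtain
$$\Q\langle y,c\rangle=\bigoplus_{h\geq0}\ \bigoplus_{s_0,\dots,s_h}\widetilde W_{s_0}\,y_1\,\widetilde W_{s_1}\cdots y_1\,\widetilde W_{s_h}\qquad(s_i\in\{0,2,3,\dots\}).$$
Each summand is stable under $\delta$ and is identified with $\widetilde W_{s_0}\otimes\cdots\otimes\widetilde W_{s_h}$. We may therefore assume that $Z$ is a nonzero element of $W_{s_0}\otimes\cdots\otimes W_{s_h}$.

The part of $\theta(Z)$ having $c$-degree $\mu(s_i)$ in the $i$-th factor for every $i$ is
$$\Big(\bigotimes_{i=0}^{h}\frac{\delta^{\mu(s_i)}}{\mu(s_i)!}\Big)(Z).$$
It is nonzero by Lemma \ref{lem:injective}. Since $\delta^j(Z)=0$, we obtain $\sum_i\mu(s_i)\leq j-1$. For $s_i\neq0$ we have $s_i\leq8\mu(s_i)-3$. Hence either $\sum_is_i=0$ or
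$$\sum_is_i\leq8(j-1)-3=8j-11.$$
By \eqref{eq:z}, every word $y_{\bl}$ occurring in $Z$ satisfies $\wt_2(\bl)\leq\sum_is_i$. This proves the proposition. \qed

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:key}}

Let $H$ be the $\Q$-vector space with basis the indices of weight $k+j$. Identify its dual with the weight $k+j$ part of $\Q\langle y\rangle$ by $\langle\bk,Z\rangle=[y_{\bk}]Z$. Let $J\subset H$ be spanned by the elements
$$\sum_{\wt(\bk)=k+j}\big([\omega]\,\theta(y_{\bk})\big)\,\bk,$$
where $\omega$ runs over the words in $y_i,c_i$ of weight $k+j$ and $c$-degree $j$. Such an element pairs with $Z$ to give $[\omega]\theta(Z)$. Hence $Z$ annihilates $J$ if and only if $\delta^j(Z)=0$. By Proposition \ref{prop:kernel}, every such $Z$ annihilates $\bl$. Since $H$ is finite-dimensional, we conclude that $\bl\in J$. The theorem now follows from Proposition \ref{prop:leading}. \qed

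\subsection{Proof of Theorem \ref{thm:main}}

Since $V^0_{k,n}=\FMZ_{k,n}+V^1_{k,n}$ and $V^n_{k,n}=0$, it suffices to prove
\begin{equation}\label{eq:step}
V^j_{k,n}\subset\FMZ_{k,n}+V^{j+1}_{k,n}\qquad(1\leq j\leq n-1).
\end{equation}
We have $V^j_{k,n}=\bp^j\cZ_{\cA_n,k+j}$. By Theorem \ref{thm:Seki}, this space is spanned modulo $V^{j+1}_{k,n}$ by the elements $\bp^j\zeta_{\cA_n}(\bl)$ with $\bl$ a Zhao index of weight $k+j$. For such an index, $\wt_2(\bl)=k+j-1$ and $\wt_2(\bl)\geq2$. Hence Theorem \ref{thm:key} gives \eqref{eq:step} whenever
$$k+j-1\geq8j-10,\quad\text{that is,}\quad k\geq7j-9.$$
If $k\geq7n-16$, this holds for all $j\leq n-1$.

For $n\leq3$, only the cases $n=3$, $j=2$, $1\leq k\leq4$ of \eqref{eq:step} remain. Let $\mathsf B_m$ denote the Bernoulli numbers. The spaces $\cZ_{\cA_1,w}$ for $w=3,4,5,6$ are spanned by $(\mathsf B_{p-3})_p$, $0$, $(\mathsf B_{p-5})_p$ and $(\mathsf B_{p-3}^2)_p$, respectively (see \cite{Hof15,Zha08}). Glaisher's classical congruences for harmonic sums of depth one (see \cite{Zha08}) give, for large $p$,
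\begin{gather*}
\zeta_{<p}(1)\equiv-\frac13p^2\mathsf B_{p-3},\qquad \zeta_{<p}(3)\equiv-\frac65p^2\mathsf B_{p-5}\pmod{p^3},\\
2\zeta_{<p}(2,2)+\zeta_{<p}(4)=\zeta_{<p}(2)^2\equiv\frac49p^2\mathsf B_{p-3}^2\pmod{p^3}.
\end{gather*}
Thus $V^2_{k,3}\subset\FMZ_{k,3}$ for $1\leq k\leq4$. \qed

\subsection{Proof of Corollary \ref{cor:dim}}

By Theorem \ref{thm:main}, we have $\FMZ_{k,n}=V^0_{k,n}$. For $0\leq j<n$, dividing by $p^j$ and reducing modulo $p$ defines a surjection $V^j_{k,n}/V^{j+1}_{k,n}\to\cZ_{\cA_1,k+j}$. This gives the lower bound. The upper bound follows from Theorem \ref{thm:Seki}, and its closed form from $d_m=d_{m+5}-d_{m+4}$ $(m\geq-2)$. \qed

\begin{remark}
Theorem \ref{thm:Seki} can be avoided at the cost of a larger constant. The $p$-adic form of Hoffman's duality \cite{Ros15,Sek19} shows that $V^j_{k,n}/V^{j+1}_{k,n}$ is spanned by the elements $\bp^j\zeta_{\cA_n}(\bl)$ with $\bl$ of weight $k+j$ and depth at most $(k+j+1)/2$. For $j\geq1$, such an index has $\wt_2(\bl)\geq\max(2,(k+j+1)/2)$. Theorem \ref{thm:key} then gives $\FMZ_{k,n}=\cZ_{\cA_n,k}$ for $k\geq\max(1,15n-36)$, without any use of associators or $p$-adic multiple zeta values.
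\end{remark}

\begin{remark}
We do not claim that the bound $7n-16$ is optimal, and for $n\geq4$ we have not determined $\FMZ_{k,n}$ below it. However, if Conjecture \ref{conj:dim} holds, then any valid bound must grow linearly in $n$. Indeed, there are only $2^{k-1}$ indices of weight $k$, so the equality $\FMZ_{k,n}=\cZ_{\cA_n,k}$ then forces $2^{k-1}\geq d_{k+n-4}$. Since $d_m$ grows like $(1.3247\ldots)^m$, this requires $k\geq0.68\,n-O(1)$.
\end{remark}

\end{document}
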